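\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}\newcommand{\bT}{\mathbf T}\newcommand{\Sp}{\mathbb S}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}\newcommand{\sH}{\mathsf H}
\newcommand{\fq}{\mathfrak q}\newcommand{\fp}{\mathfrak p}\newcommand{\fm}{\mathfrak m}
\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\Fitt}{\mathrm{Fitt}}\newcommand{\Gal}{\mathrm{Gal}}
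\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Ta}{\mathrm{Ta}}\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title[Anticyclotomic Mazur--Tate conjecture]{The anticyclotomic Mazur--Tate conjecture over arbitrary ring class extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ be a newform of weight two and $p\geq5$ a good prime with big residual image. We prove the anticyclotomic weak main conjecture of Mazur--Tate type for $f$ over every ring class extension of conductor prime to the level, after regularizing the theta element at an explicit set of exceptional primes. This set is empty in the cases known before, and the regularization cannot be omitted. We assume neither ordinarity nor any condition on the residual ramification.
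\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
The weak main conjecture of Mazur and Tate \cite{MT} places a theta element in the Fitting ideal of a dual Selmer group over a finite group ring. C.-H.~Kim \cite{K1} formulated its analogue for Bertolini--Darmon elements. He proved it for ordinary forms, under three local hypotheses, over cyclic extensions whose $p$-part lies in the anticyclotomic $\Z_p$-extension. The later supersingular results \cite{K2,Sh} also stay in this tower, because all these proofs descend from an Iwasawa main conjecture.

This article works directly with an arbitrary ring class extension. Its $p$-part may be non-cyclic and ramified at any number of primes, the form may be non-ordinary, and $p$ may split, be inert or ramify. We find a single local obstruction to the conjecture. We prove the conjecture when it is absent, and a corrected statement in general.

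\subsection{Setting the stage}
Let $p\geq5$ be a prime and $f=\sum a_nq^n\in S_2(\Gamma_0(N))$ a newform with $p\nmid N$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing the $a_n$, with uniformizer $\varpi$ and residue field $\F$. Let $(\rho,T)$ be an $\cO$-lattice in the Galois representation of $f$, with determinant the cyclotomic character $\varepsilon$. Put $T_k=T/p^kT$ and $A=T\otimes\Q_p/\Z_p$, and let $\overline\rho$ be the residual representation.

Let $K$ be an imaginary quadratic field of class number $h$ and discriminant prime to $N$. Write $N=N^+N^-$, where the primes of $N^+$ split in $K$ and those of $N^-$ are inert. As in \cite{K1}, $N^-$ is square-free with an odd number of prime factors. Fix $c$ prime to $N$, let $H(c)$ be the ring class field of conductor $c$, and let
\[K\subset L\subset H(c),\qquad \Gamma=\Gal(L/K).\]
We write $\Sel(L,A)$ for the Bloch--Kato Selmer group; for an elliptic curve this is the usual $p^\infty$-Selmer group. The larger group $\Sel_\ur(L,A)$ is obtained by allowing all unramified classes at the places dividing $N^+$.

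\subsection{The conjecture}
Each Gross point $x$ of conductor dividing $c$ gives a theta element $\theta_L(x)\in\cO[\Gamma]$ (\S\ref{sec:theta}). These elements generate an ideal $\Theta_L$, which is stable under the involution $*$ induced by inversion on $\Gamma$. The Bertolini--Darmon element is $L_p(L,f)=\theta_L(x)\theta_L(x)^*$ with $x$ of conductor $c$.

\begin{conj}[Weak main conjecture; cf.~{\cite[\S1.3]{K1}}]\label{conj}
$L_p(L,f)\in\Fitt_{\cO[\Gamma]}(\Sel(L,A)^\vee)$.
\end{conj}

\subsection{The running hypothesis and the exceptional primes}
\begin{assu}[Big image]\label{assu}
The group $\overline\rho(G_L)$ is absolutely irreducible and contains $-1$. There is a prime $\ell\nmid Np$, inert in $K$, with $\ell^2\not\equiv1\pmod p$ and $a_\ell\equiv\pm(\ell+1)\pmod\varpi$.
\end{assu}

These are the properties of the image used in \cite[\S13]{K1}. They hold for every $L$ if the image of $\overline\rho$ contains a conjugate of $\mathrm{GL}_2(\F_p)$. Indeed, $\mathrm{SL}_2(\F_p)$ is perfect and so lies in $\overline\rho(G_L)$. Also, for a primitive root $a$, the matrix $\mathrm{diag}(1,a)$ has a preimage outside $G_K$, because $K$ lies in the field cut out by $\overline\rho$ only if it is the quadratic subfield of $\Q(\mu_p)$.

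\begin{defn}[Exceptional primes]\label{def:exc}
A prime $q$ is \textbf{exceptional} for $L$ if it splits as $\fq\overline\fq$ in $K$, its ramification index in $L/K$ is divisible by $p$, and
\[(\overline\rho\otimes\omega)|_{G_{K_\fq}}\simeq\mathbf1\oplus\overline\varepsilon\quad\text{for some character }\omega:\Gamma\to\overline\F^\times.\]
We write $\cE$ for the set of these primes, and $\cE_\omega$ for those attached to a given $\omega$.
\end{defn}

In this situation $\omega$ is unramified and of order at most two on $G_{K_\fq}$. If $p\in\cE$, then $f$ is ordinary. For an elliptic curve $E$ and a $p$-extension $L/K$, the displayed condition means $E[p]\subset E(\F_q)$ if $q\neq p$, and $E(\Q_p)[p]\neq0$ if $q=p$.

\subsection{Main theorems and arithmetic consequences}
\begin{thm}[Main theorem I: the Mazur--Tate conjecture]\label{thm:I}
Suppose that Assumption \ref{assu} holds and that no prime is exceptional for $L$. Then
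\[\Theta_L^2\subset\Fitt_{\cO[\Gamma]}(\Sel_\ur(L,A)^\vee)\subset\Fitt_{\cO[\Gamma]}(\Sel(L,A)^\vee).\]
In particular, Conjecture \ref{conj} holds.
\end{thm}

In general we replace $x$ by its regularization $x^\flat$ at $\cE$, defined in \eqref{eq:flat}. At $p$ this is the usual $p$-stabilization. If $\cE$ is empty then $x^\flat=x$, so Theorem \ref{thm:I} is a special case of the next result.

\begin{thm}[Main theorem II: all ring class extensions]\label{thm:II}
Suppose that Assumption \ref{assu} holds. Let $x,x'$ be Gross points whose conductors divide $c$ and are divisible by every prime of $\cE$. Then
\[\theta_L(x^\flat)\,\theta_L(x'^\flat)^*\in\Fitt_{\cO[\Gamma]}(\Sel_\ur(L,A)^\vee).\]
\end{thm}

Proposition \ref{prop:sharp} shows that Conjecture \ref{conj} can fail when $\cE\neq\emptyset$.

For ordinary $f$ and the cyclic fields $K(m)$ of \cite{K1}, only $p$ can be exceptional, and Condition PO of \cite{K1} rules this out. In the notation of that paper we obtain the following.

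\begin{cor}\label{cor:kim}
Let $f$ be ordinary and suppose that Assumption \ref{assu} holds for $K(m)$.
\begin{enumerate}
\item Under Condition PO, both conjectures of \cite[\S1.3]{K1} hold. Condition CR and $N^\pm$-minimality are not needed.
\item Without Condition PO as well, $L_p(K(m'p^\infty),f_\alpha)$ lies in the Fitting ideal of the dual of $\varinjlim_r\Sel(K(m'p^r),A)$.
\end{enumerate}
\end{cor}

\begin{cor}[Weak vanishing conjecture]\label{cor:van}
In the setting of Theorem \ref{thm:I}, let $\chi:\Gamma\to\cO^\times$ be a character and $r$ the rank of $\Sel(L,A)^\vee\otimes_\chi\cO$. Then $L_p(L,f)\in\ker(\chi:\cO[\Gamma]\to\cO)^r$.
\end{cor}

\subsection{The strategy of proof and the structure of this article}
Membership in an ideal of $\cO[\Gamma]$ cannot be tested character by character, and the local conditions at ramified primes need not be cohomologically trivial. We use the following structure instead. The Selmer group relaxed at $d$ admissible primes is a Lagrangian submodule $W$ of a quadratic module of rank $2d$. The theta elements of level-raised forms are coordinates of a spinor killed by $W$, and a Chebotarev argument shows that all its coordinates are integral. The module $W$ is not free, but it splits orthogonally into pieces attached to the ramified primes. At a non-exceptional prime the piece has rank at most two. In that range the square of an integral spinor comes from $\bigwedge^dW$, which produces an element of the Fitting ideal. One auxiliary variable takes care of $N^+$ and $\cE$.

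In \S\ref{sec:earlier} we discuss earlier work. In \S\ref{sec:theta} and \S\ref{sec:raising} we recall theta elements and prove the reciprocity laws without multiplicity one. The algebra is in \S\ref{sec:alg}, the local cohomology in \S\ref{sec:local}, and the global cohomology in \S\ref{sec:global}. We give the Euler system argument in \S\ref{sec:euler}, complete the proof in \S\ref{sec:end}, and prove sharpness in \S\ref{sec:sharp}.

\section{Remarks on earlier work}\label{sec:earlier}
Besides \cite{K1}, Conjecture \ref{conj} is known for supersingular elliptic curves over the layers of the anticyclotomic $\Z_p$-extension, under conditions on the residual ramification. The split case is due to Kim \cite{K2} and the inert case to Shii \cite{Sh}. For the same layers, Kim \cite{K3} determined the whole Fitting ideal when $p$ is split, ordinary and non-anomalous. We prove no reverse inclusion here. Castella and Sano \cite{CS} study Darmon's refined conjectures for Heegner points over ring class fields, which belong to the opposite sign. For the original conjecture over $\Q$, see \cite{BH} and its references.

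Several ideas below come from elsewhere. The reciprocity laws are those of Bertolini and Darmon \cite{BD}, and the comparison in Lemma \ref{lem:rigid} is a form of Howard's rigidity \cite{Ho}. Nekov\'a\v r \cite{N1}, Sweeting \cite{Sw} and Xie \cite{Xi} ran level raising arguments without multiplicity one or without Ihara's lemma. The patching of Selmer groups along an ultrafilter is Sweeting's \cite{Sw}. Deforming along ring class characters ramified only at auxiliary primes is the tame deformation of \cite{OA}, explained in \cite{BT}; we use no result of those papers. Clifford modules were related to Kolyvagin systems over function fields by Liu and Wang \cite{LW}. The invariant $\nu$ of \S\ref{sec:alg} is modelled on the local constants of Mazur and Rubin \cite{MR}.

\section{Modular forms and the Bertolini--Darmon elements}\label{sec:theta}
Let $\Delta$ be a square-free product of primes inert in $K$, divisible by $N^-$ and prime to $p$. Let $B\supset K$ be the quaternion algebra of discriminant $\Delta$ and $\mathcal R\supset\cO_K$ an Eichler order of level $N^+$. Let $\Sh_\Delta$ be the finite set $B^\times\backslash\widehat B^\times/\widehat{\mathcal R}^\times$ if $B$ is definite, and the Shimura curve over $\Q$ otherwise.

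A \textbf{CM point} is a class $[b]\in K^\times\backslash\widehat B^\times/\widehat{\mathcal R}^\times$. It gives a point of $\Sh_\Delta$, and its conductor is that of the order $K\cap b\widehat{\mathcal R}b^{-1}$. The group $\Gal(H(m)/K)$ acts through $\widehat K^\times$ on the points of conductor dividing $m$. We normalize the reciprocity map so that this is the Galois action in the indefinite case. A \textbf{divisor} is an $\cO$-linear combination of CM points, and a \textbf{Gross point} is a CM point with $\Delta=N^-$.

Let $\phi_f:\Sh_{N^-}\to\cO$ be a function with $T_q\phi_f=a_q\phi_f$ for $q\nmid N$, non-zero modulo $\varpi$. For a divisor $D$ of conductor dividing $c$, put
\[\theta_L(D)=\sum_{\sigma\in\Gal(H(c)/K)}\phi_f(\sigma D)\,\sigma^{-1}|_L.\]
Choose $j\in B^\times$ inducing complex conjugation on $K$, and put $\overline{[b]}=[jb]$. This preserves conductors and images in $\Sh_{N^-}$, and inverts the Galois action. Hence $\theta_L(\overline D)=\theta_L(D)^*$.

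Let $q\nmid N$ split in $K$, and fix a Frobenius element $\Fr_\fq\in\Gal(K^{\mathrm{ab}}/K)$ at one prime $\fq\mid q$. Suppose that $q^n$ exactly divides the conductor of $x$, with $n\geq1$. In the Bruhat--Tits tree at $q$, the point $x$ lies at distance $n$ from the apartment of $K_q^\times$. Let $\delta_qx$ be its neighbour towards that apartment, and put $x_i=\delta_q^{n-i}x$. Modulo the action of the inertia group at $\fq$, we have
\begin{equation}\label{eq:norm}
T_qx_0=(\Fr_\fq+\Fr_\fq^{-1})x_0+(q-1)x_1,\qquad T_qx_i=x_{i-1}+qx_{i+1}\quad(0<i<n).
\end{equation}
When $f$ is ordinary, let $\alpha$ be the unit root of $t^2-a_pt+p$. We define
\begin{equation}\label{eq:flat}
x^\flat=\prod_{q\in\cE}(1-\beta_q^{-1}\delta_q)\,x,\qquad\beta_q=\Fr_\fq\ \ (q\neq p),\qquad\beta_p=\alpha.
\end{equation}
Put $P_q(t)=a_q-t-qt^{-1}$ for $q\neq p$, and $P_p(t)=(\alpha-t)(\alpha-t^{-1})$.

\begin{lem}\label{lem:rec}
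Let $q\in\cE$. Let $y_0,\dots,y_n$ be elements of a module over $C=\cO[1/p][t^{\pm1}]$ with $a_qy_0=(t+t^{-1})y_0+(q-1)y_1$ and $a_qy_i=y_{i-1}+qy_{i+1}$ for $0<i<n$. Put $b=t$ if $q\neq p$ and $b=\alpha$ if $q=p$. Then $y_n-b^{-1}y_{n-1}\in P_q(t)Cy_0$.
\end{lem}
\begin{proof}
All $y_i$ lie in $Cy_0$. Modulo $P_q(t)$ we have $a_q=b+qb^{-1}$ and $t+t^{-1}=b+b^{-1}$. So $y_i\equiv b^{-1}y_{i-1}$ by induction on $i$.
\end{proof}

\section{Level raising mod $p^k$ and explicit reciprocity laws}\label{sec:raising}
A prime $\ell\nmid Np$ is \textbf{$k$-admissible} if it is inert in $K$, $\ell^2\not\equiv1\pmod p$, and $a_\ell\equiv\epsilon_\ell(\ell+1)\pmod{p^k}$ with $\epsilon_\ell=\pm1$. Then $T_k\simeq\cO/p^k\oplus\cO/p^k(1)$ over $K_\ell$. Each summand contributes a free $\cO/p^k$-module of rank one to $H^1(K_\ell,T_k)$, the first being the unramified part. Let $v_\ell$ and $\partial_\ell$ be the two coordinates. If $\ell\nmid m$, then $\ell$ splits completely in $H(m)/K$, and we apply $v_\ell,\partial_\ell$ to classes over $H(m)$ through a chosen place.

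\subsection{Geometric input}
We quote the following facts from \cite[\S\S5, 8, 9]{BD} and \cite[\S1]{N1}. They involve no Galois representation. For an inert prime $\ell\nmid p\Delta$, there is a transfer of CM points of conductor prime to $\ell$ from discriminant $\Delta$ to discriminant $\Delta\ell$. It preserves conductors and commutes with the Galois action and the $T_q$ for $q\nmid N\Delta\ell$. We omit it from the notation. Let $\Delta$ be definite and let $J$ be the Jacobian of $\Sh_{\Delta\ell}$. The transfers can be chosen so that the following hold, compatibly with the Hecke operators.
\begin{itemize}
\item[(G1)] $J$ has good reduction outside $N^+\Delta\ell$, and split toric reduction over $K_q$ for $q\mid\Delta\ell$. The $p$-part $\Phi$ of its component group over $K_\ell$ is the degree zero part of $\Z_p[\Sh_\Delta\times\Z/2]$ modulo the elements $(\ell+1)(y,i)-(T_\ell y,i+1)$. A degree zero CM divisor $D$ specializes to $(D,0)$.
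\item[(G2)] For an inert prime $\ell'\nmid p\Delta\ell$, the supersingular points of $\Sh_{\Delta\ell}$ modulo $\ell'$ are rational over $\F_{\ell'^2}$ and form the set $\Sh_{\Delta\ell\ell'}$. A CM point reduces to its transfer.
\end{itemize}
The weights of the dual graph divide $12$, which is why they do not appear in (G1).

\subsection{The reciprocity laws}
An \textbf{eigenform} on a definite $\Sh_\Delta$ is a function $\phi$ to $\cO/p^k$ with $T_q\phi=a_q\phi$ for all $q\nmid N\Delta$. It is allowed to vanish modulo $\varpi$.

\begin{prop}\label{prop:raising}
Let $\Delta\ell/N^-$ be a product of an odd number of distinct $k$-admissible primes, $\phi$ an eigenform on $\Sh_\Delta$, and $m$ prime to $N\Delta\ell$. There is a Galois-equivariant $\cO$-linear map $D\mapsto\kappa(D)\in H^1(H(m),T_k)$ on divisors of conductor dividing $m$ such that:
\begin{enumerate}
\item $\kappa(D)$ is unramified outside $Np\Delta\ell$, and at $w\mid p$ it lies in the image of $H^1_f(H(m)_w,T)$;
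\item $v_q\kappa(D)=0$ for $q\mid\Delta\ell/N^-$;
\item $\partial_\ell\kappa(D)=\phi(D)$;
\item for each $k$-admissible $\ell'\nmid m\Delta\ell$ there is an eigenform $\phi'$ on $\Sh_{\Delta\ell\ell'}$ with $v_{\ell'}\kappa(D)=\phi'(D)$ for all $D$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Ta=\Ta_p(J)\otimes\cO$, and let $\mathfrak a$ be the Hecke ideal generated by $p^k$ and the $T_q-a_q$ for $q\nmid N\Delta\ell$. Localize at the maximal ideal of $\overline\rho$. By \cite[Th\'eor\`emes 1, 2]{Ca}, the Galois action on $\Ta$ then factors through a surjection onto the algebra of $2\times2$ matrices over the Hecke algebra, and modulo $\mathfrak a$ this representation is a base change of $T$. Morita equivalence gives $\Ta/\mathfrak a\simeq T_k\otimes_\cO\mathcal M$ for some $\cO/p^k$-module $\mathcal M$ with trivial Galois action.

Let $\cI_\ell$ be the inertia group and $\mathcal X$ the character group of the torus at $\ell$. By the uniformization of $J$, the group $H^1(\cI_\ell,\Ta)$ is an extension of $\mathcal X\otimes\cO(-1)$ by $\Phi\otimes\cO$, and the Kummer class of a point restricts to its specialization in $\Phi$. The Frobenius of $K_\ell$ acts on the two pieces by $\ell^{-2}$ and $1$, so the extension splits canonically. Since $H^1(\cI_\ell,-)$ is right exact,
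\[(\Phi\otimes\cO)/\mathfrak a=H^1(\cI_\ell,\Ta/\mathfrak a)^{\Fr=1}\simeq\mathcal M.\]
By (G1), the function $(y,i)\mapsto\epsilon_\ell^i\phi(y)$ defines a map from this module to $\cO/p^k$. It thus defines a $G_\Q$-map $\pi:\Ta/\mathfrak a\to T_k$.

Choose a split prime $q_0\nmid Np$ with $\overline\rho(\Fr_{q_0})=-1$, and put $\xi=(T_{q_0}-q_0-1)/(a_{q_0}-q_0-1)$. Let $\kappa(D)$ be the image under $\pi$ of the Kummer class of the degree zero divisor $\xi D$. Then (3) holds by construction. For (4), use (G2) and let $\phi'(y)$ be the image under $\pi$ of the Kummer class of $\xi y$ over $\F_{\ell'^2}$. For (2), Kummer classes at $q$ come from the toric part of $\Ta$, and $\pi$ maps this part into $\cO/p^k(1)$.

In (1) only $w\mid p$ needs an argument. The module $T$ is a direct summand of the Tate module of an abelian variety $J'/\Q$ with good reduction outside $N$. By \cite[Corollaire 3.3.6]{Ra}, the map $J[p^k]\to J'[p^k]$ induced by $\pi$ extends to the finite flat models over $\Z_p$. Over any finite extension of $\Q_p$, the Kummer images are the flat $H^1$ of these models. Hence $\pi$ preserves them.
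\end{proof}

\section{Lagrangian lattices and spinors}\label{sec:alg}
\subsection{Spinors}
Over a ring in which $2$ is invertible, let $V$ be free with basis $e_1,\dots,e_d,e'_1,\dots,e'_d$. Write $w=\sum(v_i(w)e_i+\partial_i(w)e'_i)$, and give $V$ the quadratic form $\sum v_i\partial_i$, with bilinear form $\langle\,,\rangle$. Put $[i]=\{1,\dots,i\}$. For $n\subset[d]$, let $V(n)$ be defined by $v_i=0$ for $i\in n$ and $\partial_i=0$ for $i\notin n$.

Let $\Sp$ be the exterior algebra on $e_1,\dots,e_d$. It has the basis $e_n$, the product of the $e_i$ with $i\in n$ in decreasing order, and we write $s=\sum s_ne_n$. Letting $e_i$ act by multiplication and $e_i'$ by contraction identifies the Clifford algebra of $V$ with $\End(\Sp)$. For an isotropic submodule $W$, let $\Sp^W$ be the submodule killed by $W$, and let $\cL(W)\subset\End(\Sp)$ be the span of the products $w_1\cdots w_d$ with $w_j\in W$. It is a quotient of $\bigwedge^dW$.

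Over a field, and for Lagrangian $W$, we use the following facts \cite[Chapter III]{Ch}. Both $\Sp^W$ and $\cL(W)$ are lines. The line $\Sp^W$ lies in the even or the odd part of $\Sp$, which defines the parity of $W$. Two Lagrangians have the same parity exactly when their intersection has even codimension in each. For a generator $s$ of $\Sp^W$,
\begin{equation}\label{eq:transv}
s_n\neq0\iff W\cap V(n)=0.
\end{equation}

For $s\in\Sp^W$ and $n\subset[d]$, define $w_n(s)\in V$ by $\langle w_n(s),y\rangle=(ys)_n$. Then $w_n(s)\in W^\perp\cap V(n)$, and
\begin{equation}\label{eq:wn}
\partial_iw_n(s)=\pm s_{n\setminus\{i\}}\quad(i\in n),\qquad v_iw_n(s)=\pm s_{n\cup\{i\}}\quad(i\notin n).
\end{equation}
The signs are $+$ when no element of $n$ exceeds $i$.

Let $\beta(s',y)$ be the top coefficient of $s'^{\,\mathrm{rev}}\wedge y$, where rev reverses products. This is a perfect pairing on $\Sp$ for which $V$ acts by self-adjoint operators. So $\beta(\Sp^W,-)$ is the module of functionals vanishing on $W\Sp$. Write $[s,s']$ for the operator $y\mapsto\beta(s',y)s$. Then
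\begin{equation}\label{eq:det}
([s,s']e_{[d]})_\emptyset=s_\emptyset s'_\emptyset,\qquad(w_1\cdots w_de_{[d]})_\emptyset=\pm\det(\partial_iw_j).
\end{equation}

\subsection{Lattices over group rings}
Let $G$ be a finite abelian $p$-group. Let $\cD$ be a complete discrete valuation ring of characteristic zero containing $1/2$ and the values of all characters of $G$. Unless $G$ is trivial, its residue characteristic is $p$. Let $\cA=\cD[G]$, with maximal ideal $\fm$ and total ring of fractions $Q$. A subscript $Q$ denotes extension of scalars.

A \textbf{lattice} is an $\cA$-module that is finite free over $\cD$. Lattices are reflexive for $M^*=\Hom_\cA(M,\cA)$, and $\Ext^i_\cA(M,\cA)=0$ for $i>0$. Hence a saturated free submodule of a lattice is a direct summand. A lattice has no free summand exactly when all its functionals take values in $\fm$. This property is stable under direct sums and flat local base change.

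For a character $\chi$, let $\overline M_\chi$ be the image of the $\chi$-eigenspace of $M$ in $M/\fm_\cD M$. Put
\[\nu_M(\chi,\chi')=\dim\overline M_\chi/(\overline M_\chi\cap\overline M_{\chi'}).\]
This is additive in $M$. If $M$ is induced from a subgroup $I$, then $\overline M_\chi$ depends only on $\chi|_I$, since $\chi\equiv1$ modulo $\fm_\cD$.

A \textbf{Lagrangian lattice} is a saturated $W\subset V=\cA^{2d}$ such that each component $W_{Q,\chi}$ is Lagrangian. Multiplication by $\sum_g\chi(g)^{-1}g$ identifies $V\otimes_\chi\cD$ with the $\chi$-eigenspace of $V$, and modulo $\fm_\cD$ this identification is independent of $\chi$. So $\overline W_\chi$ is the reduction of $W_{Q,\chi}$ in $V/\fm V$. It follows that $W_{Q,\chi}$ and $W_{Q,\chi'}$ have the same parity exactly when $\nu_W(\chi,\chi')$ is even.

\begin{defn}
Let $I\subset G$ be a subgroup. A lattice $M$ is \textbf{supported on $I$} if $\Ext^1_\cA(Y,M)=0$ for every lattice $Y$ that is free over $\cD[I]$. It is \textbf{elementary for $I$} if it has no free summand, has constant rank at most two, and satisfies one of the following:
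\begin{enumerate}
\item[(a)] $M$ is a direct summand of a lattice induced from $I$;
\item[(b)] $M$ is supported on $I$ and $\nu_M$ takes even values.
\end{enumerate}
\end{defn}
By Shapiro's lemma, $M$ is supported on $I$ in case (a) too.

\begin{lem}\label{lem:indep}
Let $I_1,\dots,I_t\subset G$ be subgroups whose product is direct. Let $U_i$ be supported on $I_i$ and saturated in a free module $F_i$. Then $U_i$ is free over $\cD[I_j]$ for $j\neq i$, and the image of $\bigotimes U_i\to\bigotimes F_i$ is saturated.
\end{lem}
\begin{proof}
Let $U$ be supported on $I$, let $I\cap I'=1$, and let $Y$ be a lattice free over $\cD[II']$. We claim that $Y\otimes_\cA U\to\Hom_\cA(Y^*,U)$ is onto and that its target is free over $\cD[I']$.

Choose a surjection $F\to Y$ with $F$ free. Then $F^*/Y^*$ is free over $\cD[I]$, so every map $Y^*\to U$ extends to $F^*$. This gives surjectivity. For a $\cD[I']$-lattice $Z$,
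\[\Hom_{\cD[I']}(Z,\Hom_\cA(Y^*,U))=\Hom_\cA(Z\otimes_{\cD[I']}Y^*,U).\]
The tensor product is exact in $Z$ and free over $\cD[I]$, so both sides are exact in $Z$. Therefore a saturated embedding of $\Hom_\cA(Y^*,U)$ in a free $\cD[I']$-module splits. This proves the claim.

The case $Y=\cA$ is the first assertion. Let $Y_i$ be the saturation of the image of $U_1\otimes\dots\otimes U_i$, with $Y_0=\cA$. Then $Y_i=\Hom_\cA(Y_{i-1}^*,U_i)$ by reflexivity. By the claim and induction, $Y_i$ is the image of $Y_{i-1}\otimes U_i$ and is free over $\cD[I_{i+1}\cdots I_t]$.
\end{proof}

\begin{prop}[Squares of integral spinors]\label{prop:alg}
Let $W\subset V$ be a Lagrangian lattice. Suppose that, as a module, $W=\cA^a\oplus W_1\oplus\dots\oplus W_t$, where $W_i$ is elementary for $I_i$ and the product of the $I_i$ is direct. Then $[s,s']\in\cL(W)$ for all $s,s'\in\Sp^W$.
\end{prop}
\begin{proof}
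\emph{Step 1: an orthogonal decomposition.} Suppose that a non-degenerate summand $V'$ of $V$ contains a saturated submodule $W'$ of $W$ of half its rank. The projection of $W$ to $V'$ is orthogonal to $W'$, hence lies in $W'$. So $W=W'\oplus(W\cap V'^\perp)$, and the second term is isomorphic to $W/W'$. The isotropic direct summand $\cA^a$ of $V$ lies in a sum of $a$ hyperbolic planes, which we split off in this way. For the rest of this step we may thus assume $a=0$, so that $W\subset\fm V$.

The pairing makes $V\to V/W=\bigoplus W_i^*$ a projective cover. So $V=\bigoplus F_i$, where $F_i\to W_i^*$ is a projective cover. Let $V=\bigoplus V_i$ be the dual decomposition, with projections $\mathrm{pr}_i$. Then $W_i\subset V_i$.

Let $i\neq j$. The map $\mathrm{pr}_j$ sends $F_i\cap W$ into $W_j$. By Lemma \ref{lem:indep}, $\Ext^1(W_i^*,W_j)=0$, so this restriction extends to a map $\gamma:F_i\to W_j\subset\fm V$. The map $\mathrm{pr}_j-\gamma$ factors through $W_i^*$, which has no free summand. Hence $\mathrm{pr}_j(F_i)\subset\fm V$. Thus $F_i\equiv V_i$ modulo $\fm$, and $V_i$ is non-degenerate. Its rank is at least twice that of $W_i$, and summing over $i$ gives equality. We split off $V_1$ and repeat.

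We conclude that $(V,W)$ is an orthogonal sum of pairs $(V_i,W_i)$, where each $W_i$ is isomorphic to a given elementary lattice or is free of rank one. In the latter case put $I_i=1$. Each $V_i$ is hyperbolic modulo $\fm$, hence hyperbolic.

\emph{Step 2: the pieces.} Let $\Sp_i$ be the spinor module of $V_i$ and $U_i=\Sp_i^{W_i}$. We show that $U_i$ is supported on $I_i$ and that $[U_i,U_i]\subset\cL(W_i)$.

If $V_i$ has rank two, then $W_i=\mathfrak be\oplus\mathfrak b'e'$ for ideals $\mathfrak b,\mathfrak b'$ that are each other's annihilators. So $U_i=\mathfrak b'\oplus\mathfrak be\simeq W_i$, and $[U_i,U_i]\subset\End(\Sp_i)\cap W_{i,Q}=W_i$.

If $V_i$ has rank four, identify it with $(M_2(\cA),\det)$, acting on $\Sp_i=\cA^2\oplus\cA^2$ by $w(y,y')=(wy',w^{\mathrm{adj}}y)$. A Lagrangian of one parity consists of the matrices with columns in a given line. One of the other parity consists of their adjugates. Let $\epsilon\in Q$ be the idempotent on which $W_i$ is of the first kind. Then $U_i=U^+\oplus U^-$, with
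\[W_i\cap\epsilon W_{i,Q}\simeq(U^+)^{\oplus2},\qquad W_i\cap(1-\epsilon)W_{i,Q}\simeq(U^-)^{\oplus2}.\]
In case (b), $\epsilon$ is $0$ or $1$. In case (a), the parity at $\chi$ depends only on $\chi|_{I_i}$, so $\epsilon\in\mathrm{Frac}(\cD)[I_i]$ and both lattices displayed are summands of induced lattices. In either case $U_i$ is supported on $I_i$. For $u,u'\in U^+$, the matrices $(u\ 0)$ and $(0\ u')$ lie in $W_i$, and their Clifford product is $(y,y')\mapsto(\det(y,u')u,0)$. This shows $[U^+,U^+]\subset\cL(W_i)$. The same holds for $U^-$, and the mixed terms vanish because $\epsilon(1-\epsilon)=0$.

\emph{Step 3.} By Morita equivalence, $\Sp$ is isomorphic as a Clifford module to the graded tensor product of the $\Sp_i$. The submodule $\Sp^W$ is the saturation of the image of $\bigotimes U_i$. By Lemma \ref{lem:indep}, it equals this image. The same holds for the functionals vanishing on $W\Sp$. So $[s,s']$ is a sum of operators $\pm\prod_i[u_i,u_i']$ with $u_i,u_i'\in U_i$ homogeneous. These lie in $\prod_i\cL(W_i)\subset\cL(W)$.
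\end{proof}

\section{Local Galois cohomology}\label{sec:local}
Assumption \ref{assu} is in force until the end of \S\ref{sec:end}.

\subsection{Reductions}\label{subsec:red}
Let $L^{(p)}$ be the compositum of $L$ with all abelian $p$-extensions of $K$. Since $p$ is odd, Clifford's theorem shows that $\overline\rho(G_{L^{(p)}})$ is absolutely irreducible. Taking prime-to-$p$ parts of the Galois elements supplied by Assumption \ref{assu}, we obtain:
\begin{itemize}
\item $z\in G_L$ with $\rho(z)=-1$, acting trivially on every Galois pro-$p$ extension of $L(\mu_{p^\infty})$;
\item $g\in G_\Q\setminus G_K$ such that $\rho(g)$ has eigenvalues $1$ and $\mu$, with $\mu^2\not\equiv1\pmod\varpi$.
\end{itemize}

As $p\nmid\#\cO_K^\times$, the $p$-parts $I_q$ of the inertia groups in $\Gal(H(c)/K)$ are cyclic and their product is direct. Enlarge the $p$-part of $L$ to the maximal $p$-extension of $K$ in $H(c)$ that ramifies at the same primes. This preserves $\cE$ and Assumption \ref{assu}. Restriction on Selmer groups is injective, so Theorem \ref{thm:II} for the larger field implies it for $L$. We may therefore assume that the product of the $I_q$ is direct in the Sylow $p$-subgroup $G$ of $\Gamma$.

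By faithful flatness, we may also assume that $\cO$ contains the values of all characters of $\Gamma$. It then suffices to treat the local factor $R\simeq\cO[G]$ of $\cO[\Gamma]$ attached to one character $\omega$ of order prime to $p$. Let $\Psi:G_K\to R^\times$ be the tautological character, and put
\[\T=T\otimes R(\Psi^{-1}),\qquad\Lambda=R[[X]].\]
From now on $Q=\prod_\chi Q_\chi$ is the total ring of fractions of $\Lambda$, with $\chi$ running over the characters of $G$. Torsion in a $\Lambda$-module means torsion over $\cO[[X]]$.

\subsection{An auxiliary variable}
Let $S$ be the set of primes dividing $Ncp\,\mathrm{disc}(K)$. Let $S^+$ consist of $\cE_\omega$ and the primes dividing $N^+$. For each split $q\in S$ we keep a fixed prime $\fq\mid q$.

\begin{lem}\label{lem:aux}
For each $k\geq1$ there are a split prime $r_k\notin S$ and a character $\psi_k:\Gal(H(r_k)/K)\to\Z/p^k$ such that:
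\begin{enumerate}
\item $\psi_k(\Fr_\fq)=h$ for $q\in S^+$, and $\psi_k$ is locally trivial above $S\setminus S^+$;
\item $\omega$ is locally trivial above $r_k$, and both eigenvalues of $\overline\rho(\Fr_{r_k})$ are $-1$;
\item $\psi_k$ takes the value $h$.
\end{enumerate}
\end{lem}
\begin{proof}
For an ideal $\mathfrak b$ with $\mathfrak b^h=(b)$, put $u_{\mathfrak b}=b/\overline b$. It is well defined up to a root of unity of order prime to $p$. Fix a primitive $p^k$-th root of unity $\zeta$. Since $\mu_p\not\subset K$, the group $K^\times/p^k$ injects into $K(\zeta)^\times/p^k$. So some $\gamma\in G_{K(\zeta)}$ multiplies $u^{1/p^k}$ by $\prod_{q\in S^+}\zeta^{\ord_\fq u}$ for every $u\in K^\times$. Replace $\gamma$ by its pro-$p$ part.

Choose a degree one prime $\mathfrak r\mid r_k$ with Frobenius $z\gamma$ in a sufficiently large finite extension of $K$. Then (2) holds and $r_k\equiv1\pmod{p^k}$. Define $\psi_k$ by $u_{\mathfrak b}^{(r_k-1)/p^k}\equiv\zeta^{\psi_k(\mathfrak b)}$ modulo the chosen prime above $\mathfrak r$. This is a ring class character of conductor dividing $r_k$, and it satisfies (1). Suitable principal ideals give (3).
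\end{proof}

Put $\Lambda_k=\Lambda/(p^k,(1+X)^{p^k}-1)$ and $\Psi_k=\Psi\cdot(1+X)^{\psi_k}:G_K\to\Lambda_k^\times$. By (1), at each place above $S$ the modules $T\otimes\Lambda_k(\Psi_k^{-1})$ are the reductions of a single local representation $\bT$ over $\Lambda$. For $q\in S$, put $K_q=K\otimes\Q_q$ and
\[\cF_q=\varprojlim_jH^1_f\bigl(K_q,\bT/((1+X)^{p^j}-1)\bigr)\subset H^1(K_q,\bT).\]
Abelian varieties have finite torsion over local fields. Hence $H^0(K_q,\bT)=0$, and $\cF_q=H^1(K_q,\bT)$ for $q\neq p$. For $q\in S^+$, put $t_q=\Psi(\Fr_\fq)(1+X)^h$.

\subsection{The structure of the local conditions}
\begin{prop}\label{prop:local}
Let $q\in S$. The module $\cF_q$ has rank $2$ if $q=p$ and rank $0$ otherwise, and $H^1(K_q,\bT)/\cF_q$ is torsion-free. If $q\mid N^+$, all its classes are unramified. There is a submodule $\cF'_q\subset\cF_q$, equal to $\cF_q$ unless $q\in\cE_\omega$, with the following properties.
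\begin{enumerate}
\item $\cF'_q$ is the quotient of $W_q[[X]]\oplus(\text{free})$ by a free submodule. Here $W_q$ is an $R$-lattice such that $W_q\otimes_\cO\cD$ is elementary for $I_q$, for every complete discrete valuation ring $\cD$ dominating $\cO$.
\item For $q\in\cE_\omega$, the module $\cF_q/\cF'_q$ is finite free over $\cO$. After inverting $p$, its $\chi$-component vanishes if $\chi(I_q)\neq1$. Otherwise its characteristic ideal divides $\chi(P_q(t_q)P_q(t_q^{-1}))$.
\end{enumerate}
\end{prop}
\begin{proof}
In this proof $\fq$ is any place above $q$, with inertia group $\cI\subset G_{K_\fq}$. If $f$ is ordinary, $T^+\subset T$ is the usual line at $p$, with unramified quotient $T^-$. Recall that $H^1_f$ then consists of the classes whose image in the cohomology of $T^-$ is torsion \cite[\S2]{Gr}.

\emph{Case A: $q\notin S^+$.} Here $\cF_q=H^1_f(K_q,\T)[[X]]$, which gives the first assertions. Represent $R\Gamma(K_\fq,\T)$ by a complex $C^0\to C^1\to C^2$ of finite free $R$-modules. The cocycles with class in $H^1_f$ form a saturated sublattice $Y_\fq\subset C^1$ of constant rank, and
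\[0\to C^0\to Y_\fq\to H^1_f(K_\fq,\T)\to0\]
is exact. Write $\bigoplus_{\fq\mid q}Y_\fq=W_q\oplus(\text{free})$, where $W_q$ has no free summand.

If $q$ does not split in $K$, its decomposition group in $G$ is $I_q$. So we can choose the complex to be induced from $I_q$, and (a) holds.

Suppose that $q$ splits, so that $q\nmid N$. We check (b); the argument is unchanged after tensoring with $\cD$. By local duality \cite[\S5.2]{N2}, we can take the dual complex at $\overline\fq$, and then $Y_{\overline\fq}=Y_\fq^\perp$. The Lagrangian lattice $Y_\fq\oplus Y_\fq^\perp\subset C^1\oplus C^{1*}$ has constant parity, so $\nu_{W_q}$ is even. Next, let $Z$ be the $\omega$-component of $\varinjlim_FH^1_f(L\otimes_KF,T)$, over the finite unramified extensions $F/K_\fq$. It is a summand of a module induced from $I_q$. By good reduction and \cite[Proposition I.3.8]{Mi}, there is an exact sequence
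\[0\to H^1_f(K_\fq,\T)\to Z\xrightarrow{\Fr-1}Z\to0.\]
Hence $\Ext^2(Y',W_q)=0$ for every lattice $Y'$ free over $\cO[I_q]$. Any lattice $Y$ free over $\cO[I_q]$ is the kernel of a surjection from a free module onto such a $Y'$. So $\Ext^1(Y,W_q)=0$, and (b) holds.

It remains to bound the rank of $W_q$. If $I_q=1$, then $W_q$ is supported on the trivial group, hence free, hence zero. Assume $I_q\neq1$. An element of $W_q$ whose norm is non-zero modulo $\varpi$ would generate a free summand. So all norms lie in $\varpi W_q^G$, and the rank of $W_q$ is the number of $\cO$-generators of
\[\widehat H^0(G,W_q)=\widehat H^0(G,H^1_f(K_q,\T)).\]
This is a quotient of $H^1_f(K_q,T\otimes\omega^{-1})$. Put $h^0=\dim H^0(K_q,\overline\rho\otimes\omega^{-1})$. The rank is then at most $h^0$ for $q\neq p$, and at most $2+h^0$ for $q=p$.

Let $q\neq p$ and suppose $h^0>2$. Then $q$ splits, $q\equiv1\pmod p$, and $\overline\rho\otimes\omega^{-1}$ is trivial at a place above $q$. So $q\in\cE_\omega$, which is excluded.

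Let $q=p$ with $f$ non-ordinary. Inertia of $\Q_p$ acts on $\overline\rho$ by the fundamental characters of level two \cite[Theorem 2.6]{Ed}. On $\cI$ they have order at least $(p^2-1)/2>p+1$, while $\omega$ has order at most $p+1$. So $h^0=0$.

Let $q=p$ with $f$ ordinary, and let $\eta$ be the character of $T^-/\varpi$. For $\fp\mid p$, the module $H^1_f(K_\fp,\T)$ is an extension of a submodule of $H^0(K_\fp,\T^-\otimes\Q_p/\Z_p)$ by $H^1(K_\fp,\T^+)$. The $G$-invariants of that submodule are cyclic, and vanish unless $\omega=\eta$ at $\fp$. Since $R\Gamma(K_\fp,\T^+)$ is perfect with $H^0=0$,
\begin{equation}\label{eq:plus}
\widehat H^0(G,H^1(K_\fp,\T^+))\simeq H_1(G,H^2(K_\fp,\T^+)).
\end{equation}
This $H^2$ vanishes unless $\omega=\eta^{-1}$ at $\fp$. In that case it is the quotient of $\cO[G/I_p]$ by a non-zero-divisor, as $\alpha$ is not a root of unity. Then \eqref{eq:plus} is a quotient of $I_p\otimes\cO$, hence cyclic. Summing over $\fp$, the rank is at most two unless $p$ splits and $\omega=\eta=\eta^{-1}$ at both places. In that last case $\overline\rho\otimes\omega^{-1}$ is locally an extension of $\mathbf1$ by $\overline\varepsilon$. It is non-split because $p\notin\cE_\omega$, so $h^0=0$.

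\emph{Case B: $q\in S^+$ and $q\neq p$.} Take $W_q=0$. Frobenius acts on $H^i(\cI,\bT)=H^i(\cI,\T)[[X]]$ as $(1+X)^{\pm h}$ times an automorphism of a finitely generated $\cO$-module. By Cayley--Hamilton, $\Fr-1$ divides a power series prime to $\varpi$. So it is injective, and remains so modulo $\varpi$. Therefore $H^1(K_\fq,\bT)=\bT^\cI/(\Fr-1)$ is unramified and finite free over $\cO$. If $q\mid N^+$, then $\bT^\cI$ is free over $\Lambda$, which gives (1). If $q\in\cE_\omega$, put $\cF'_q=0$. Part (2) follows by computing $\det(\Fr-1)$ at the two places.

\emph{Case C: $q=p\in S^+$.} Take $W_p=0$. The module $(\T^-\otimes\Q_p/\Z_p)^\cI$ is divisible, so $H^1(\cI,\T^-)$ has no $\cO$-torsion. Unramified classes in $H^1(K_\fp,\T^-)$ are torsion, and both statements hold at each layer $j$. Hence the $\fp$-part of $\cF_p$ is the kernel of the map to the torsion-free module $H^1(\cI,\bT^-)$. It is an extension of a submodule of $(\bT^-)^\cI/(\Fr-1)$ by $H^1(K_\fp,\bT^+)$.

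The residual representation of $\bT^+$ is $\F(1)$, so $R\Gamma(K_\fp,\bT^+)$ is represented by $\Lambda^2\to\Lambda$ in degrees $1$ and $2$. The cokernel is the module of coinvariants of $\bT^+(-1)$. In suitable bases the map is therefore $(\gamma-1,b)$, where $\gamma$ generates $I_p$ and $b=\alpha-t_p^{\pm1}$. Let $\cF'_p$ be the sum over the two places of the free modules generated by $(b,1-\gamma)$. At each place, the quotient of $H^1(K_\fp,\bT^+)$ by this free module is $(\Lambda/b)^{I_p}$. This module and $(\bT^-)^\cI/(\Fr-1)$ are finite free over $\cO$. After inverting $p$ they vanish at $\chi$ if $\chi(I_p)\neq1$. Otherwise the four characteristic ideals have product $\chi(P_p(t_p)^2)$.
\end{proof}

\section{Patched Selmer groups and the supply of admissible primes}\label{sec:global}
\subsection{Patching}
Put $M_k=T\otimes\mathrm{Ind}_K^\Q\Lambda_k(\Psi_k^{-1})$. The second factor preserves a hyperbolic form, and elements outside $G_K$ act on it as antidiagonal involutions. So $M_k$ has a perfect alternating pairing to $\Lambda_k(1)$, and the local Tate pairings on $H^1$ are symmetric. Let $Z$ be a finite $\Lambda_k$-module. By Lemma \ref{lem:aux}(2), $M_k\otimes Z$ has no local cohomology at $r_k$. At a $k$-admissible $\ell\notin S$ we have, functorially in $Z$,
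\[H^1(\Q_\ell,M_k\otimes Z)=Z^2,\qquad H^2(\Q_\ell,M_k\otimes Z)=Z.\]
Up to units, the two coordinates on $H^1$ are induced by $v_\ell$ and $\partial_\ell$. We scale them so that $H^1(\Q_\ell,M_k)$ is the standard hyperbolic plane.

Fix a non-principal ultrafilter on the positive integers $k$. Limits in $k$ are taken along it, and ``most $k$'' refers to it. A \textbf{chain} $\Sigma=(\ell_1,\dots,\ell_d)$ consists of sequences $\ell_i=(\ell_{i,k})_k$ such that, for each $k$, the $\ell_{i,k}$ are distinct $k$-admissible primes outside $S$. Let $G_{\Sigma,k}$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$, $r_k$, the $\ell_{i,k}$ and $\infty$.

For a finite $\Lambda$-module $Z$, let $\sH_\Sigma(Z)$ be the ultraproduct of the groups $H^1(G_{\Sigma,k},M_k\otimes Z)$. Their orders are bounded, by d\'evissage to $Z=\F$, so it is finite. For finitely generated $Z$, put $\sH_\Sigma(Z)=\varprojlim_j\sH_\Sigma(Z/\fm_\Lambda^jZ)$. The groups $H^0$ vanish, so by the Artin--Rees lemma $\sH_\Sigma$ is left exact. In particular, $\sH_\Sigma(\Lambda)$ is torsion-free.

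Localization at $\ell_i$ gives maps $v_i,\partial_i:\sH_\Sigma(Z)\to Z$. If $\Sigma'$ extends $\Sigma$, then $\sH_\Sigma\subset\sH_{\Sigma'}$ is cut out by the $\partial_i$ with $i>d$. Define
\[W_\Sigma=\{w\in\sH_\Sigma(\Lambda):\mathrm{loc}_pw\in\cF_p\},\]
and let $W'_\Sigma$ be the submodule with $\mathrm{loc}_qw\in\cF'_q$ for all $q\in S$. The $v_i,\partial_i$ map $W_\Sigma$ to $V=\Lambda^{2d}$. The image is isotropic, by global reciprocity and the self-duality of $H^1_f$.

\subsection{The Chebotarev argument}
\begin{lem}\label{lem:cheb}
Let $y_0\in\sH_\Sigma(Z)$ and $y_1,\dots,y_t\in\sH_\Sigma(\Lambda)$ be non-zero. Then $\Sigma$ can be extended by one term so that $v_{d+1}(y_j)\neq0$ for all $j$. The class $y_0$ may be omitted.
\end{lem}
\begin{proof}
Let $F_k$ be the field cut out by $T_k$ and $\mathrm{Ind}\,\Psi_k$, and let $\mathcal G=\prod_kG_{F_k}$. Evaluating cocycles and taking limits attaches to $y\in\sH_\Sigma(Z)$ a homomorphism $\mathcal G\to T\otimes Z^2$. The element $z$ is central in $\Gal(F_k/\Q)$ and acts by $-1$. So restriction to $F_k$ is injective, and the homomorphism is non-zero if $y\neq0$.

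The $\Lambda$-span of its image is stable under the limit action of any sequence in $G_\Q$. Since $\rho(G_{L^{(p)}})$ spans $\End(T)$, this span is $T\otimes Y$ for a non-zero stable submodule $Y\subset Z^2$. Let $\iota$ be the involution by which $g$ acts on $Z^2$. Let $y^\pm:\mathcal G\to Z$ be the component of the homomorphism in $T^{g=1}\otimes(Z^2)^{\iota=\pm1}$. At least one of $y^\pm$ is non-zero.

If $Z=\Lambda$, both are non-zero. Indeed, by Lemma \ref{lem:aux}(3), $Y$ is stable under $\mathrm{diag}(u,u^{-1})$ and its inverse for some $u\in R^\times(1+X)^h$. Their difference is injective and anticommutes with $\iota$.

Put $g_+=g$ and $g_-=zg$. Given a sign and $\eta=(\eta_k)\in\mathcal G$, choose $\ell_{d+1,k}$ with Frobenius $\eta_kg_\pm$ in the maximal abelian extension of $F_k$ of exponent $p^k$ with the ramification allowed in $G_{\Sigma,k}$. This prime is $k$-admissible. Up to a unit, $v_{d+1}(y)=y^\pm(\eta)+b^\pm(y)$, where $b^\pm(y)$ does not depend on $\eta$.

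Choose the sign and $\eta'$ so that this is non-zero for $y_0$. As $\Lambda$ has no $\Z$-torsion, there is an $\eta''$ with $y_j^\pm(\eta'')\neq0$ for all $j\geq1$. Then $\eta=\eta'\eta''^{\,p^n}$ works for large $n$.
\end{proof}

\subsection{The structure of relaxed Selmer groups}
Call $\Sigma$ \textbf{large} if $(v_1,\dots,v_d)$ is injective on the finite group $\sH_\emptyset(\F)$.

\begin{prop}\label{prop:global}
Let $\Sigma$ be large.
\begin{enumerate}
\item $W_\Sigma$ embeds in $V$ with torsion-free cokernel, and $W_\Sigma\otimes Q$ is Lagrangian.
\item $W_\Sigma/W'_\Sigma\simeq\bigoplus_q\cF_q/\cF'_q$, and $W'_\Sigma\simeq\Lambda^a\oplus\bigoplus_qW_q[[X]]$ for some $a$.
\item For $w_1,\dots,w_d\in W_\Sigma$, the image of $\det(\partial_iw_j)$ in $R=\Lambda/X$ lies in the Fitting ideal of $\Hom(\Sel_\ur(L,A)\otimes_{\cO[\Gamma]}R,\Q_p/\Z_p)$.
\end{enumerate}
\end{prop}
In (3), $R$ acts on the dual through its action on the Selmer group. The contragredient convention changes Fitting ideals by $*$, which does not affect Theorem \ref{thm:II}.

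\begin{proof}
For most $k$, the map $H^1(G_{\Sigma,k},M_k\otimes Z)\to Z^{2d}$ is injective for $Z=\F$. By d\'evissage it is then injective for every finite $\Lambda_k$-module $Z$. So $\sH_\Sigma(Z)\to Z^{2d}$ is always injective. For $0\neq b\in\cO[[X]]$, we get injections $\sH_\Sigma(\Lambda)/b\to\sH_\Sigma(\Lambda/b)\to V/b$. Hence $V/\sH_\Sigma(\Lambda)$ is torsion-free, and so is $V/W_\Sigma$ by Proposition \ref{prop:local}.

Fix such a $k$. Let $H^i_S(Z)$ be the cohomology of the mapping fibre of restriction from $G_{\Sigma,k}$ to the primes of $S$, with coefficients in $M_k\otimes Z$. It vanishes for $i\neq1,2$. Poitou--Tate duality gives an exact sequence
\[Z^{2d}\to H^1(G_{\Sigma,k},M_k\otimes Z^\vee)^\vee\to H^2_S(Z)\to\bigoplus_iH^2(\Q_{\ell_{i,k}},M_k\otimes Z)\to0.\]
The first map is onto, being dual to an injection. So $H^2_S(Z)=Z^d$, and this group injects into the global $H^2$. It follows that $H^1_S$ is an exact functor of $Z$. It is therefore the tensor product with a free $\Lambda_k$-module, of rank $d-2$ by the Euler characteristic formulas. Pass to the limit in the long exact sequence of the mapping fibre. Since $H^0(K_q,\bT)=0$, we obtain
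\[0\to\Lambda^{d-2}\to\sH_\Sigma(\Lambda)\to\bigoplus_{q\in S}H^1(K_q,\bT)\to0.\]
Thus $W_\Sigma$ has rank $d$. This proves (1) and the first part of (2).

Over the regular ring $\cO[[X]]$ of dimension two, both $V/W_\Sigma$ and $W_\Sigma/W'_\Sigma$ have positive depth or vanish. So $W'_\Sigma$ is free over $\cO[[X]]$. By Proposition \ref{prop:local}(1), both $W'_\Sigma$ and a module $W''=\bigoplus W_q[[X]]\oplus(\text{free})$ surject onto $\bigoplus\cF'_q$ with free kernel. A $\Lambda$-module that is finite free over $\cO[[X]]$ has $\Ext^1_\Lambda(-,\Lambda)=0$. Hence the fibre product of the two surjections is isomorphic both to $W'_\Sigma\oplus(\text{free})$ and to $W''\oplus(\text{free})$. The Krull--Schmidt theorem gives (2).

For (3), let $Y$ be the $p^j$-torsion of $\Sel_\ur(L,A)\otimes_{\cO[\Gamma]}R$. By Shapiro's lemma, $Y\subset\sH_\emptyset(R/p^j)$, so the $v_i$ embed $Y$ in $(R/p^j)^d$. Let $w\in W_\Sigma$ and $y\in Y$. Modulo $X$, the localization of $w$ at $q\in S$ lies in $H^1_f$, and it is unramified if $q\mid N^+$. It thus pairs trivially with $y$, and global reciprocity gives $\sum_i\partial_i(w)v_i(y)=0$. As $R/p^j$ is self-dual, the dual of $Y$ is a quotient of $(R/p^j)^d$ in which all the vectors $(\partial_iw)_i$ vanish. This proves (3) modulo $p^j$ for every $j$.
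\end{proof}

\section{The Euler system argument: integrality of the spinor}\label{sec:euler}
\subsection{The patched Euler system}
For a chain $\Sigma$ and $i\leq d$, let $\Sel_i\subset W_\Sigma$ be the preimage of $V([i])$. It depends only on $\ell_1,\dots,\ell_i$. Put $\Sel_{i,\chi}=\Sel_i\otimes Q_\chi$.

Let $\mathbf D$ be the module of sequences $D=(D_k)$, where $D_k$ is a divisor of Gross points of conductor dividing $cr_k$. Put
\[\lambda_0(D)=\lim_k\sum_{\sigma\in\Gal(H(cr_k)/K)}\phi_f(\sigma D_k)\Psi_k(\sigma)^{-1}\in\Lambda.\]
For each $k$, apply Proposition \ref{prop:raising} repeatedly along $\Sigma$, starting from $\phi_f$ modulo $p^k$. The resulting eigenforms define $\lambda_i(D)\in\Lambda$ for even $i$ by the same formula. Shapiro's lemma and $\Psi_k$ turn the cohomology classes into classes with coefficients in $M_k$. By parts (1) and (2) of that proposition, their limits are elements $\kappa_i(D)\in\Sel_i$ for odd $i$. After successive rescaling by units of $\Lambda$ independent of $D$, parts (3) and (4) read
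\begin{equation}\label{eq:recip}
\partial_i\kappa_i(D)=\lambda_{i-1}(D),\qquad v_{i+1}\kappa_i(D)=\lambda_{i+1}(D)\qquad(i\text{ odd}).
\end{equation}
We keep all earlier choices when a chain is extended.

\begin{lem}\label{lem:van}
If $i$ is even and $\chi(\lambda_i(D))\neq0$, then $\Sel_{i,\chi}=0$.
\end{lem}
\begin{proof}
Otherwise there is a non-zero $y\in\Sel_i$ in the $\chi$-eigenspace. Extend $(\ell_1,\dots,\ell_i)$ so that $v_{i+1}(y)\neq0$. Isotropy gives $0=\langle y,\kappa_{i+1}(D)\rangle=v_{i+1}(y)\lambda_i(D)$, a contradiction.
\end{proof}

\subsection{Rigidity}
Call $\Sigma$ \textbf{generic} if, for all $i$ and $\chi$, the map $v_i$ is non-zero on $\Sel_{i-1,\chi}$ whenever this space is non-zero. Lemma \ref{lem:cheb} lets us extend a generic chain generically while detecting one further class $y_0$. In particular, large generic chains of even length exist. For large $\Sigma$, let $\Sp_\Sigma$ be the module of spinors over $Q$ killed by $W_\Sigma$. It is free of rank one over $Q$.

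\begin{lem}\label{lem:rigid}
Let $\Sigma$ be large and generic of even length $d$, and let $s\in\Sp_\Sigma$ satisfy $s_{[d]}=\lambda_d(D)$. Then $s_{[i]}=\lambda_i(D)$ for all even $i\leq d$.
\end{lem}
\begin{proof}
Work over $Q_\chi$ and suppose that the equality holds for $i$. By \eqref{eq:wn} and \eqref{eq:recip}, the class $y=w_{[i-1]}(s)-\kappa_{i-1}(D)\in\Sel_{i-1,\chi}$ satisfies
\[v_i(y)=0,\qquad\partial_{i-1}(y)=s_{[i-2]}-\lambda_{i-2}(D).\]
Suppose that the last expression is non-zero. Then one of its terms is non-zero, so $\Sel_{i-2,\chi}=0$ by \eqref{eq:transv} or Lemma \ref{lem:van}. Thus $\partial_{i-1}$ is injective on $\Sel_{i-1,\chi}$, and $y$ spans this space. This contradicts genericity.
\end{proof}

\subsection{Integrality}
\begin{thm}\label{thm:int}
There are a large chain $\Sigma$ of even length $d$ and $s^0\in\Sp_\Sigma$ with the following property. For every $D\in\mathbf D$, all coordinates of $s(D)=\lambda_d(D)s^0$ lie in $\Lambda$, and $s(D)_\emptyset=\lambda_0(D)$.
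\end{thm}
\begin{proof}
Among the large generic chains of even length, choose $\Sigma$ for which the set $\Xi=\{\chi:\Sel_{d,\chi}=0\}$ has the most elements. By \eqref{eq:transv}, there is a unique $s^0$ that vanishes outside $\Xi$ and has $s^0_{[d]}=1$ on $\Xi$. Fix $D$. By Lemma \ref{lem:van}, $s(D)_{[d]}=\lambda_d(D)$. So $s(D)_\emptyset=\lambda_0(D)$ by Lemma \ref{lem:rigid}.

Let $\Sigma'$ be a generic extension of $\Sigma$, of any length $d'\geq d$. By \eqref{eq:transv} again, there is a unique $s'\in\Sp_{\Sigma'}$ that vanishes outside $\Xi$ and has $s'_{[d]}=\lambda_d(D)$. If $\Sigma''$ extends $\Sigma'$ generically, then setting $e_i=0$ for $i>d'$ maps $\Sp_{\Sigma''}$ to $\Sp_{\Sigma'}$. Hence $s''_n=s'_n$ for $n\subset[d']$.

We claim that $s'_{[d']}\in\Lambda$. If $d'$ is odd, this coordinate vanishes by parity. Let $d'$ be even, and let $\Xi'$ be the set attached to $\Sigma'$. Lemma \ref{lem:rigid} with $D=0$ and \eqref{eq:transv} give $\Xi\subset\Xi'$, so $\Xi'=\Xi$ by maximality. Consider the spinor that vanishes outside $\Xi$ and has top coordinate $\lambda_{d'}(D)$. By Lemma \ref{lem:rigid}, its $[d]$-coordinate is $\lambda_d(D)$, so it is $s'$. This proves the claim.

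Suppose now that $s'_n\notin\Lambda$ for some pair $(\Sigma',n)$, and choose one with $d'-\#n$ minimal. By the claim there is an $i\in[d']\setminus n$. The vector $w=w_{n\cup\{i\}}(s')\in W_{\Sigma'}\otimes Q$ has $\partial_iw\notin\Lambda$. Choose $0\neq b\in\cO[[X]]$ with $bw\in W_{\Sigma'}$. The image $y_0$ of $bw$ in $\sH_{\Sigma'}(\Lambda/b)$ is non-zero, because $\partial_iy_0\neq0$. Lemma \ref{lem:cheb} gives a generic extension $\Sigma''$ by one term with $v_{d'+1}(w)\notin\Lambda$.

The vector $w_{n\cup\{i\}}(s'')$ has $\partial_{d'+1}=0$, so it lies in $W_{\Sigma'}\otimes Q$. It has the same coordinates at $\Sigma'$ as $w$, so it equals $w$. By \eqref{eq:wn},
\[s''_{n\cup\{i,d'+1\}}=\pm v_{d'+1}(w)\notin\Lambda.\]
This contradicts minimality. The case $\Sigma'=\Sigma$ is the theorem.
\end{proof}

\section{Completion of proof}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:II}]
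For each $k$, choose neighbours $x_{(k)}$ and $x'_{(k)}$ of $x$ and $x'$ in the tree at $r_k$, with conductors divisible by $r_k$. Put
\[D=\bigl(x_{(k)}^\flat\bigr)_k,\qquad D'=\bigl(\,\overline{x'^{\,\flat}_{(k)}}\,\bigr)_k.\]
By \eqref{eq:norm} at $r_k$, the $k$-th term of $\lambda_0(D)$ is congruent modulo $X$ to
\[[\cO_c^\times:\pm1]^{-1}\bigl(a_{r_k}-\Psi(\Fr_{\mathfrak r})-\Psi(\Fr_{\mathfrak r})^{-1}\bigr)\theta_L(x^\flat),\]
where $\cO_c$ is the order of conductor $c$ and $\mathfrak r\mid r_k$. The middle factor is $-4$ modulo the maximal ideal of $R$. Hence $\lambda_0(D)\lambda_0(D')$ maps to a unit multiple of $\theta_L(x^\flat)\theta_L(x'^\flat)^*$ in $R$.

Take $\Sigma$ as in Theorem \ref{thm:int}, and write $W=W_\Sigma$ and $W'=W'_\Sigma$. By \eqref{eq:det} and Proposition \ref{prop:global}(3), it suffices to prove
\begin{equation}\label{eq:goal}
[s(D),s(D')]\in\cL(W').
\end{equation}
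The module $\cL(W')$ is $\bigwedge^dW'$ modulo torsion. By Proposition \ref{prop:global}(2), $W'$ is the base change of an $R$-lattice, so $\cL(W')$ is free over $\cO[[X]]$. We may therefore check \eqref{eq:goal} after tensoring with the completion $\cD$ of $\cO[[X]]$ at each prime of height one.

At the prime $(\varpi)$, the modules $W'$ and $W$ agree, by Proposition \ref{prop:local}(2). They form a Lagrangian lattice over $\cD[G]$ whose non-free summands are elementary for the groups $I_q$. The product of these groups is direct by \S\ref{subsec:red}. So Proposition \ref{prop:alg} gives \eqref{eq:goal}.

At any other prime, $\cD[G]=\prod_\chi\cD$, and we work in the factor of one $\chi$. Let $P$ and $P'$ be the products of $\chi(P_q(t_q))$ and of $\chi(P_q(t_q^{-1}))$ over the $q\in\cE_\omega$ with $\chi(I_q)=1$. By Propositions \ref{prop:local}(2) and \ref{prop:global}(2),
\[PP'\cL(W)\subset\cL(W').\]
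For each such $q$, the functional $\chi\circ\lambda_d$ is invariant under inertia at $\fq$. It transforms by $\chi(t_q)$ under $\Fr_\fq$, and by $a_q$ under $T_q$. Apply \eqref{eq:norm} and Lemma \ref{lem:rec} at these primes in turn. We find that $\chi(\lambda_d(D))$ is a multiple of $P\chi(\lambda_d(D_0))$ for some $D_0\in\mathbf D$. Since $s(D_0)$ is integral, $s(D)\in P\,\Sp^W$. Conjugation inverts $\Fr_\fq$, so in the same way $s(D')\in P'\,\Sp^W$. Proposition \ref{prop:alg} for the trivial group now gives $[s(D),s(D')]\in PP'\cL(W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kim}]
Write $A^\pm=T^\pm\otimes\Q_p/\Z_p$. Condition PO gives $H^0(K(m)_w,A^-)=0$ for $w\mid p$. So $H^1(K(m)_w,A^+)$ is divisible, and the ordinary condition is $H^1_f$. At $w\mid N^-$, the ordinary condition is the image of a divisible group in a finite one, hence zero. The minimal and $N^-$-ordinary Selmer groups of \cite{K1} are therefore $\Sel$ and $\Sel_\ur$, and (1) follows from Theorem \ref{thm:I}.

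The $p$-stabilized theta element agrees, up to a unit and $*$, with $\theta_L(x-\alpha^{-1}\delta_px)$. This is $\theta_L(x^\flat)$ if $p\in\cE$, and it always lies in $\Theta_L$. So the inclusion in (2) holds at each finite layer. The dual of the limit is finitely generated, and modulo any power of the Jacobson radical it agrees with the duals at all high layers. Since ideals are closed, (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:van}]
The dual Selmer group surjects onto $(\cO[\Gamma]/\ker\chi)^r$, whose Fitting ideal is $(\ker\chi)^r$.
\end{proof}

\section{The regularization is necessary}\label{sec:sharp}
Let $f$ correspond to an elliptic curve $E/\Q$ with $\overline\rho$ surjective, and let $\cO=\Z_p$. Fix a Gross point $x_1$ of conductor one, and put $\theta_1=\sum_{\sigma\in\Gal(H(1)/K)}\phi_f(\sigma x_1)$. Let $\mathcal P$ be the set of primes $q\nmid Np$ that split completely in $K(E[p])$ and satisfy $q\not\equiv1\pmod{p^2}$. It has positive density, because $\rho$ is surjective when $\overline\rho$ is and $p\geq5$.

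\begin{prop}\label{prop:sharp}
Suppose that $\theta_1\neq0$. Let $c$ be a product of $t>\ord_p\theta_1$ distinct primes of $\mathcal P$, and let $x$ be a Gross point of conductor $c$ lying over $x_1$. Then Conjecture \ref{conj} fails for $L=H(c)$.
\end{prop}
\begin{proof}
For $q\in\mathcal P$, the number $a_q-2=(q-1)-\#E(\F_q)$ has valuation exactly one. By \eqref{eq:norm}, the augmentation of $L_p(L,f)$ has valuation $2t+2\,\ord_p\theta_1<4t$.

Let $\fq$ be one of the $2t$ places of $K$ above $c$, and let $w\mid\fq$ in $L$. The ramification index is divisible by $p$, so $E(K_\fq)/\mathrm N E(L_w)$ surjects onto $E(\F_q)/p\simeq(\Z/p)^2$. By Tate duality, the kernel of $H^1(K_\fq,E)\to H^1(L_w,E)$ contains $(\Z/p)^2$.

Theorem \ref{thm:I} with $c=1$ shows that $\Sel(K,A)$ is finite. Since $E(K)[p]=0$, Poitou--Tate duality shows that $H^1(K,A)\to\bigoplus_vH^1(K_v,E)[p^\infty]$ is onto. Hence $\#\Sel(L,A)^\Gamma\geq p^{4t}$. So every element of the Fitting ideal has augmentation divisible by $p^{4t}$.
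\end{proof}

For example, take $E=X_0(11)$, $K=\Q(\sqrt{-67})$ and $p=7$. Then $h=1$, and $\phi_f$ takes the values $2$ and $-3$. So $\theta_1$ is a unit, and the conjecture fails over $H(q)$ for every $q\in\mathcal P$.

\begin{rem}
The prime $p$ behaves in the same way. Suppose that $p$ splits in $K$, that $p\nmid h\theta_1$, and that $E(\Q_p)[p]\neq0$. Let $L$ be the subfield of $H(p^2)$ of degree $p$ over $K$. By \eqref{eq:norm}, the augmentation of $\theta_L(x)$ is a unit times $(a_p-1)^2-p$, which has valuation one. At each place $w\mid p$, the pro-$p$ part of $E(L_w)$ is $\widehat E(L_w)\times\Z/p$. By \eqref{eq:plus}, the cokernel of the norm then has order $p^2$. So $\#\Sel(L,A)^\Gamma\geq p^4$, and Conjecture \ref{conj} fails for $L$.
\end{rem}

\begin{thebibliography}{MM}
\bibitem[BD]{BD} M.~Bertolini and H.~Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Z_p$-extensions}, Ann. of Math. \textbf{162} (2005), 1--64.
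\bibitem[BH]{BH} D.~Bullach and M.~Honnor, \emph{On the refined `Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate}, arXiv:2511.07203.
\bibitem[BT]{BT} A.~Burungale and Y.~Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.
\bibitem[Ca]{Ca} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.
\bibitem[CS]{CS} F.~Castella and T.~Sano, \emph{On the equivariant Heegner point main conjecture and refined conjectures of Birch--Swinnerton-Dyer type}, arXiv:2611.34704.
\bibitem[Ch]{Ch} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.
\bibitem[Ed]{Ed} B.~Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.
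\bibitem[Gr]{Gr} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. \textbf{1716} (1999), 51--144.
\bibitem[Ho]{Ho} B.~Howard, \emph{Bipartite Euler systems}, J. Reine Angew. Math. \textbf{597} (2006), 1--25.
\bibitem[K1]{K1} C.-H.~Kim, \emph{An anticyclotomic Mazur--Tate conjecture for modular forms}, arXiv:1612.03743.
\bibitem[K2]{K2} C.-H.~Kim, \emph{On the anticyclotomic Mazur--Tate conjecture for elliptic curves with supersingular reduction}, arXiv:2403.01498.
\bibitem[K3]{K3} C.-H.~Kim, \emph{On the Fitting ideals of anticyclotomic Selmer groups of elliptic curves with good ordinary reduction}, arXiv:2505.09125.
\bibitem[LW]{LW} S.~Liu and Z.~Wang, \emph{Higher period integrals and derivatives of $L$-functions}, arXiv:2504.00275.
\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. \textbf{166} (2007), 579--612.
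\bibitem[MT]{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.
\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.
\bibitem[N1]{N1} J.~Nekov\'a\v r, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. \textbf{64} (2012), 588--668.
\bibitem[N2]{N2} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).
\bibitem[OA]{OA} OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint, 2026.
\bibitem[Ra]{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.
\bibitem[Sh]{Sh} R.~Shii, \emph{On the Mazur--Tate refined conjecture for the anticyclotomic tower at inert primes}, arXiv:2503.09034.
\bibitem[Sw]{Sw} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.
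\bibitem[Xi]{Xi} B.~Xie, \emph{Iwasawa theory of Hilbert modular forms for anticyclotomic extension}, arXiv:1909.10162.
\end{thebibliography}
\end{document}
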